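\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Oinf}{O(k^{-\infty})}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{The BCS Energy Gap at High Density:\\ Universality and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every radial potential of negative type in $L^1\cap L^{3/2}$, we prove that the ratio of the BCS energy gap $\Xi$ and the critical temperature $T_c$ approaches a universal function of $T/T_c$ at high density, with a relative error that is uniform up to $T_c$. We also find the sharp singularity exponent for the second--order formula for $\Xi$. Beyond negative type, universality is decided by the line integrals of the potential. For radial Schwartz potentials, under a non--degeneracy condition, the zero--temperature ratio tends to $\pi\E^{-\gamma}$ if the most attractive lines pass through the origin, and to zero if they do not.
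\end{abstract}

\section{Introduction and Main Results}

In Bardeen--Cooper--Schrieffer (BCS) theory \cite{bcs}, whose mathematical side is surveyed in \cite{hs16}, a Fermi gas with pair potential $V$, chemical potential $\mu>0$ and temperature $T\ge0$ is described by the gap equation
\begin{equation}\label{gapeq}
\Delta(p)=-\frac1{(2\pi)^{3/2}}\int_{\R^3}\hat V(p-q)\,\chi_T\big(q^2-\mu,|\Delta(q)|\big)\,\Delta(q)\ud q .
\end{equation}
Here $\hat V(p)=(2\pi)^{-3/2}\int V(x)\E^{-\I p\cdot x}\ud x$, and $\chi_T(\xi,d)=\tanh(E/2T)/E$ with $E=\sqrt{\xi^2+d^2}$. At $T=0$ this means $\chi_0=1/E$. Non--trivial solutions exist below a critical temperature $T_c$, and the associated energy gap is
\[
\Xi(T)=\inf_p\sqrt{(p^2-\mu)^2+|\Delta(p)|^2},\qquad \Xi=\Xi(0).
\]
A classical prediction is that
\begin{equation}\label{univ}
\Xi(T)\approx T_c\,f(T/T_c),\qquad f(0)=\pi\E^{-\gamma},
\end{equation}
where $f$ does not depend on $V$ and $\gamma$ is Euler's constant. We ask for which potentials \eqref{univ} holds in the high--density limit $\mu\to\infty$.

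At $T=0$, Hainzl and Seiringer \cite{hs081} proved \eqref{univ} at weak coupling (see \cite{hlr} for lower dimensions), and Lauritsen \cite{lauritsen} proved it at low density, using \cite{hs08}. Positive temperatures were treated at weak coupling by Langmann and Triola \cite{lt} and by Henheik and Lauritsen \cite{hl25}. The latter work includes temperatures close to $T_c$, but leaves open whether the relative error is small uniformly in $T$.

The closest earlier result is due to Henheik and Lauritsen \cite{hl22}. It concerns high density, $T=0$, and radial potentials with $\hat V\le0$ that satisfy three further admissibility conditions. For these they give a second--order formula for $\Xi$, and obtain \eqref{univ} by comparison with Henheik's formula for $T_c$ \cite{henheik}.

Theorem \ref{thm:1} below removes the three admissibility conditions and covers all $T<T_c$, with an explicit error. Theorem \ref{thm:2} gives the sharp singularity exponent for the second--order formula. It extends the formula to more singular potentials, and also shows that the statement in \cite{hl22} needs an additional hypothesis. Theorems \ref{thm:3} and \ref{thm:4} describe what happens without the two remaining assumptions, $\hat V\le0$ and radial symmetry. We first fix notation and state the results. The proofs are in Section \ref{sec:proofs}.

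\subsection{Preliminaries}

Let $V\in L^1(\R^3)\cap L^{3/2}(\R^3)$ be real. By \cite{hhss},
\[
T_c=\inf\{T>0:K_T+V\ge0\},\qquad K_T(p)=\chi_T(p^2-\mu,0)^{-1}.
\]
We consider the solutions of \eqref{gapeq} that come from minimizers of the BCS functional. At $T=0$ this functional is
\[
\cF(\alpha)=\frac12\int_{\R^3}|p^2-\mu|\Big(1-\sqrt{1-4|\hat\alpha(p)|^2}\Big)\ud p+\int_{\R^3}V|\alpha|^2\ud x ,
\]
where $\alpha\in H^1(\R^3)$ and $|\hat\alpha|\le1/2$. As in \cite{hs081,hl22}, no parity is imposed on $\alpha$. Minimizers exist at every temperature, and $\Delta=-2\widehat{V\alpha}$ satisfies $2\hat\alpha=\chi_T(p^2-\mu,|\Delta|)\Delta$, see \cite{hhss}.

We say that $V$ is of \emph{negative type} if in addition $\hat V\le0$ and $\hat V(0)<0$. The minimizer of $\cF$ is then unique up to a phase, and we may take $\Delta>0$ \cite[Lemma 2]{hs081}. If $V$ is also radial, then $T_c>0$, the same holds at every $T<T_c$, and $\Delta$ is radial \cite[Section 1.1]{hl25}.

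The function $f$ in \eqref{univ} is defined on $[0,1]$ by
\[
\int_\R\big[\chi_1(\xi,0)-\chi_t(\xi,f(t))\big]\ud\xi=0 .
\]
It satisfies $f(0)=\pi\E^{-\gamma}$ and $f(t)^2\asymp1-t$ \cite[Section 2.1]{hl25}. Here $\asymp$ means that the ratio is bounded above and below by positive constants.

Next we recall the effective scattering length of \cite{hs081,hl22}. For $u\in L^2(\Sph)$ put
\[
\Phi_u(p)=\frac1{(2\pi)^{3/2}}\int_{\Sph}\hat V\big(\sqrt\mu(p-\omega)\big)u(\omega)\ud\omega,\qquad N_u(r)=\int_{\Sph}|\Phi_u(r\omega)|^2\ud\omega .
\]
Define operators on $L^2(\Sph)$ by $\mathcal V_\mu u=\Phi_u|_{\Sph}$ and
\[
\langle u,\mathcal W_\mu u\rangle=\sqrt\mu\int_0^\infty\Big(\frac{r^2}{|r^2-1|}\big[N_u(r)-N_u(1)\big]+N_u(1)\Big)\ud r ,
\]
and set $e_\mu=\inf\operatorname{spec}\mathcal V_\mu$ and $b_\mu=\frac\pi2\inf\operatorname{spec}(\mathcal V_\mu-\mathcal W_\mu)$.

For general radial potentials the whole Born series is needed. Let $U(x)=\mu^{-1}V(x/\sqrt\mu)$ and $S=\operatorname{sgn}U$. For $\xi>-1$ and $p=\sqrt{1+\xi}$ define
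\[
\varphi_\xi(x)=\frac{|U(x)|^{1/2}}{2\pi}\,\frac{\sin(p|x|)}{\sqrt p\,|x|},\qquad P_\xi=|\varphi_\xi\rangle\langle\varphi_\xi| .
\]
For a real function $g$ with $|g(\xi)|\le1/|\xi|$ let
\[
R(g)=\int_{-1}^1g(\xi)(P_\xi-P_0)\ud\xi+\int_1^\infty g(\xi)P_\xi\ud\xi,\qquad
\lambda(g)=-2\big\langle\varphi_0,(1+SR(g))^{-1}S\varphi_0\big\rangle ,
\]
with weakly convergent integrals. We will see that
\[
\eta=\|\varphi_0\|^2+\sup_g\|R(g)\|
\]
tends to zero as $\mu\to\infty$. Thus the effective coupling $\lambda_\mu=\lambda(1/|\xi|)$ is defined for large $\mu$. It is a version of the resummed expressions in \cite{hs081,ltb,lt}.

\subsection{Results}

\begin{thm}\label{thm:1}
Let $V\in L^1(\R^3)\cap L^{3/2}(\R^3)$ be radial and of negative type. Then $T_c/\mu\to0$ as $\mu\to\infty$. For large $\mu$,
\[
\sup_{0\le T<T_c}\left|\frac{\Xi(T)}{T_c\,f(T/T_c)}-1\right|+\left|\log\frac{2\mu}{\Xi}-\frac1{\lambda_\mu}\right|\le C\sqrt{\frac{T_c}\mu}\,\log^2\frac{\mu}{T_c},
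\]
where $C$ depends only on an upper bound for $\|V\|_{L^{3/2}}$. In particular, $\Xi/T_c\to\pi\E^{-\gamma}$.
\end{thm}

If $|\cdot|^{-s}V\in L^1$ with $1<s<2$, the error is at most $\exp(-c\mu^{(s-1)/2})$, by Lemmas \ref{lem:swave} and \ref{lem:born}. The proof needs only that $\eta$ is small, which is also true at weak coupling. In three dimensions it therefore gives the joint limit left open in \cite[Section 2.2]{hl25}.

To compare with \cite{hl22}, let $s^*_\pm=\sup\{s:|\cdot|^{-s}V_\pm\in L^1\}$ and $s^*=\min(s_+^*,s_-^*)$. A radial potential of negative type is called \emph{admissible} there if
\begin{itemize}
\item[(A1)] the exponent $\sup\{r:\int_{|x|<\epsilon}F=o(\epsilon^r)\}$ is the same for $F=V_\pm$ and for the symmetric decreasing rearrangement of the restriction of $V_\pm$ to some ball around $0$,
\item[(A2)] $s_-^*<s_+^*$ unless $|\cdot|^{-2}V\in L^1$, and
\item[(A3)] $|\cdot|V\in L^2$ and $s^*>7/5$.
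\end{itemize}
For such potentials, \cite[Theorem 3]{hl22} asserts that
\begin{equation}\label{second}
\lim_{\mu\to\infty}\Big(\log\frac\mu\Xi+\frac{\pi}{2\sqrt\mu\,b_\mu}\Big)=2-\log8 .
\end{equation}

\begin{thm}\label{thm:2}
\textup{(a)} Let $V$ be as in Theorem \ref{thm:1}. Then \eqref{second} holds if $|\cdot|^{-5/3}V\in L^1$. It also holds if, for some $1<s<5/3$, we have $|\cdot|^{-s}V\in L^1$ and $\liminf_{\mu\to\infty}\mu^{(3s-1)/4}|e_\mu|>0$.

\textup{(b)} For every $1<s<5/3$ there is an admissible $V$ with $|\cdot|^{-s}V\in L^1$ for which the expression in \eqref{second} tends to $-\infty$ along a sequence $\mu_n\to\infty$.
\end{thm}

The proof of \eqref{second} in \cite{hl22} uses the bound $|e_\mu|\ge\mu^{-\min(s^*,2)/2-o(1)}$, quoted from \cite[Lemma 13]{henheik}. This bound fails for the potential in (b), whose singularity lives on a sparse sequence of length scales. Whenever the bound holds, part (a) gives \eqref{second} for all $s^*>1$, without (A1)--(A3). The universality statement of \cite{hl22} is true in all cases, by Theorem \ref{thm:1}.

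We now drop the sign condition on $\hat V$. Minimizers need no longer be radial or unique. The relevant quantity is the attraction along a line at distance $|b|$ from the origin,
\[
w(b)=-\int_\R V\big(\sqrt{b^2+t^2}\big)\ud t .
\]

\begin{thm}\label{thm:3}
Let $V$ be a real radial Schwartz function with $\max w>0$. Then $T_c>0$ for large $\mu$, and the following holds as $\mu\to\infty$, uniformly over all minimizers of $\cF$.
\begin{itemize}
\item[\textup{(a)}] The modulus of $\Delta$ on the Fermi sphere is universal in mean square:
\[
\int_{\Sph}\Big(\frac{|\Delta(\sqrt\mu\,\omega)|}{T_c}-\pi\E^{-\gamma}\Big)^2\ud\omega=O(\mu^{-1/4}).
\]
\end{itemize}
Suppose moreover that $w$ attains its maximum on $[0,\infty)$ only at $b_0$, and that $w''(b_0)<0$.
\begin{itemize}
\item[\textup{(b)}] If $b_0=0$, then $\Xi/T_c=\pi\E^{-\gamma}+O(\mu^{-N})$ for every $N$.
\item[\textup{(c)}] If $b_0>0$, then $\Xi/T_c=O(\mu^{-1/16}\log\mu)$.
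\end{itemize}
\end{thm}

Case (b) contains every non--zero radial Schwartz potential that is non--decreasing in $|x|$. An example is $-\E^{-|x|^4}$, whose Fourier transform changes sign. Case (c) contains the purely attractive potential $-|x|^2\E^{-|x|^2}$, for which $w(b)=\sqrt\pi(b^2+\frac12)\E^{-b^2}$. There the pairs have angular momentum close to $b_0\sqrt\mu$. It was remarked in \cite{hs081} that non--zero angular momentum will in general close the gap. By (a), at high density this can happen only on a vanishing fraction of the Fermi sphere.

Finally, radial symmetry cannot be removed from Theorem \ref{thm:1}.

\begin{thm}\label{thm:4}
Let $V$ be a Schwartz function of negative type such that $\int_\R V(t\omega)\ud t$ is not constant in $\omega\in\Sph$. Then $\Xi/T_c\to0$ as $\mu\to\infty$.
\end{thm}

This applies to every anisotropic attractive Gaussian, however small the anisotropy.

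\begin{rmk}
The proof of Theorem \ref{thm:1} starts from the Birman--Schwinger decomposition of \cite{fhns,hs081}. Separating the amplitude of $\Delta$ from its shape goes back to \cite{kkc}, and subtracting the equations at $T$ and $T_c$ is the approach of \cite{lt,hl25}. What we add are scale--invariant estimates whose error vanishes as $T\to T_c$, and which need no lower bound on $|e_\mu|$. Theorems \ref{thm:3} and \ref{thm:4} rest on a rigorous form of the logarithmic equation on the Fermi surface known from \cite{am,pokrovskii}. The near degeneracy of many angular momenta for long--range interactions is discussed in \cite{ys}. In these two theorems we do not treat positive temperatures or parity constraints, and we do not determine $\Xi$ when the maximum of $w$ is degenerate or not unique.
\end{rmk}

\section{Proofs}\label{sec:proofs}

Throughout, $k=\sqrt\mu$. Positive constants $c,C$ do not depend on $\mu$, $T$ or the minimizer. We first derive the theorems from two main lemmas, Lemmas \ref{lem:swave} and \ref{lem:red}, and three auxiliary ones. The lemmas are proved afterwards.

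\subsection{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}

In Lemma \ref{lem:swave} and in the proof of Theorem \ref{thm:1} we measure energies in units of $\mu$. This replaces $(V,\mu)$ by $(U,1)$ and preserves the $L^{3/2}$ norm.

\begin{lem}\label{lem:swave}
Let $V$ be as in Theorem \ref{thm:1}. Then $\eta\le C\|V\|_{L^{3/2}}$, and $\eta\to0$ as $\mu\to\infty$. For $0\le T<T_c$ let $d$ be the value of $\Delta$ on the Fermi sphere, and put
\[
\delta=\max(d,T),\qquad\vartheta=\frac{d^2}{\delta^{3/2}}+\sqrt{T_c}-\sqrt T,\qquad
\Gamma(x)=\frac12\int_\R\big[\chi_{T_c}(\xi,0)-\chi_T(\xi,x)\big]\ud\xi .
\]
If $\eta$ is small enough, then $T_c\le\E^{-c/\eta}$, $\delta\le T_c^c$, and
\begin{align}
\Xi(T)&=d\,\big(1+O(\sqrt\delta\,|\log T_c|)\big),\label{s1}\\
|\Gamma(d)|&\le C\vartheta\log^2T_c,\label{s2}\\
\frac1{\lambda_\mu}&=\log\frac{2\E^\gamma}{\pi T_c}+O\big(\sqrt{T_c}\log^2T_c\big).\label{s3}
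\end{align}
All constants depend only on an upper bound for $\|V\|_{L^{3/2}}$.
\end{lem}

The explicit form of $\chi_T$ gives
\begin{equation}\label{dchi}
-\frac{\partial\chi_T(\xi,x)}{\partial(x^2)}\asymp(|\xi|+x+T)^{-3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $d_*=T_cf(T/T_c)$. Then $\Gamma(d_*)=0$, $d_*^2\asymp T_c(T_c-T)$ and $d_*^2+T^2\asymp T_c^2$. By \eqref{dchi} we have $\Gamma'(x)\asymp x/(x^2+T^2)$. Hence \eqref{s2} yields
\[
\Big|\log\frac{d^2+T^2}{d_*^2+T^2}\Big|\le C\vartheta\log^2T_c .
\]
The right side is small, because $\vartheta\le\sqrt\delta+\sqrt{T_c}$ and $\delta\le T_c^c$. Therefore $\delta\asymp T_c$, and so $\vartheta\le CT_c^{-3/2}(d^2+d_*^2)$. Inserting this bound gives
\[
|d^2-d_*^2|\le C\sqrt{T_c}\,\log^2T_c\,(d^2+d_*^2).
\]
Thus $d/d_*=1+O(\sqrt{T_c}\log^2T_c)$ uniformly in $T$. The theorem now follows from \eqref{s1} and \eqref{s3}.
\end{proof}

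For Theorem \ref{thm:2} we expand
\[
\lambda_\mu=\sum_{n\ge1}\lambda^{(n)},\qquad\lambda^{(n)}=2(-1)^n\big\langle\varphi_0,(SR(1/|\xi|))^{n-1}S\varphi_0\big\rangle,\qquad|\lambda^{(n)}|\le2\eta^n .
\]
Since $\hat V\le0$, the constant function is a ground state of $\mathcal V_\mu$. Therefore, for $k\ge1$,
\begin{equation}\label{lam1}
\lambda^{(1)}=-ke_\mu=\frac1{\sqrt{2\pi}\,k}\int_0^{2k}|\hat V(t)|\,t\ud t\ge\frac ck .
\end{equation}

\begin{lem}\label{lem:born}
\textup{(i)} Let $1<s_1\le s_2<2$. For every real radial $U$,
\[
\eta\le C\|U\|_*,\qquad\|U\|_*=\int_{\R^3}|U(x)|\min(|x|^{-s_1},|x|^{-s_2})\ud x .
\]
\textup{(ii)} Let $V$ be as in Theorem \ref{thm:1}, with $|\cdot|^{-s}V\in L^1$ for some $s>1$. Put $c_0=\log4-2$. Then
\[
\beta:=-\frac2\pi kb_\mu=\lambda^{(1)}+\lambda^{(2)}-c_0(\lambda^{(1)})^2+O(k^{-8}).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Theorem \ref{thm:1}, the expression in \eqref{second} is $1/\lambda_\mu-1/\beta-\log2+o(1)$. Suppose that $\eta^2=o(\lambda^{(1)})$. Then $\lambda_\mu$ and $\beta$ both equal $\lambda^{(1)}(1+o(1))$, and Lemma \ref{lem:born}(ii) together with \eqref{lam1} gives
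\begin{equation}\label{defect}
\log\frac\mu\Xi+\frac\pi{2kb_\mu}=2-\log8-(1+o(1))\frac{\lambda^{(3)}+O(\eta^4)}{(\lambda^{(1)})^2}+o(1).
\end{equation}

(a) Set $s=5/3$ in the first case. In both cases $\lambda^{(1)}\ge ck^{3(1-s)/2}$, by \eqref{lam1} or by hypothesis. Lemma \ref{lem:born}(i) with $s_1=s<s_2$ and dominated convergence give
\[
\eta\le Ck^{1-s}\int|V(x)||x|^{-s}\min\big(1,(k|x|)^{s-s_2}\big)\ud x=o(k^{1-s}).
\]
So $\eta^3=o((\lambda^{(1)})^2)$. This implies $\eta^2=o(\lambda^{(1)})$, and \eqref{defect} proves \eqref{second}.

(b) Fix $\max(s,3/2)<\sigma_-<\sigma_+<5/3$. Let $Z$ be a radial Schwartz function with $\hat Z<0$ on $\{3<|p|<4\}$ and $\hat Z=0$ elsewhere. With $k_n=2^{n!}$ define
\[
V=\sum_{n\ge1}V_n,\qquad V_n(x)=\begin{cases}k_n^{3-\sigma_+}Z(k_nx)&n\text{ even},\\-k_n^{3-\sigma_-}\E^{-k_n^2|x|^2}&n\text{ odd}.\end{cases}
\]
By scaling, $V\in L^1\cap L^{3/2}$, $|\cdot|^{-s}V\in L^1$ and $|\cdot|V\in L^2$. Clearly $V$ is of negative type.

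We check admissibility. Since $V_+\le\sum_{n\text{ even}}|V_n|$, we have $V_\pm\in L^q$ whenever $0\le3-3/q<\sigma_\pm$. By H\"older's inequality, $s_\pm^*$ and both exponents in (A1) are at least $\sigma_\pm$. On the other hand, $k_n^{\sigma_\pm-3}V(\cdot/k_n)$ converges in $L^1_{\rm loc}$ to $Z$ along even $n$ and to $-\E^{-|x|^2}$ along odd $n$, respectively. The function $Z$ takes positive values, as $\int Z=0$. Hence $\int_{|x|<C/k_n}V_\pm\ge ck_n^{-\sigma_\pm}$ along these sequences. All three exponents thus equal $\sigma_\pm$, and $V$ is admissible.

Now let $k=k_n$ with $n$ even. Then $U=\epsilon Z+U'$ with $\epsilon=k^{1-\sigma_+}$. Take $s_1=5/4$, and choose $s_2\in(5/3,2)$ with $2s_2+1>3\sigma_+$. Using the weight $|x|^{-s_2}$ for the $V_j$ with $j<n$ and $|x|^{-s_1}$ for those with $j>n$, we find
\[
\|U'\|_*\le k^{1-s_2+o(1)}=o(\epsilon).
\]
So $\eta\le C\epsilon$, and $\eta^2=o(1/k)$ because $\sigma_+>3/2$. Thus \eqref{defect} applies.

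Each $\lambda^{(j)}$ is a homogeneous polynomial of degree $j$ in $U$, bounded by $C_j\|U\|_*^j$. By polarization it is continuous in this norm. For the potential $Z$, the quantity $z(\xi,\xi')=\langle\varphi_\xi,S\varphi_{\xi'}\rangle$ is a positive multiple of $\int_{\Sph}\hat Z(p\omega-p'\omega')\ud\omega'$. It is non--positive, and $z(\xi,0)=0$ for $p\le2$. Hence $\lambda^{(1)}[Z]=0$ and
\[
\lambda^{(3)}[Z]=-2\int_1^\infty\!\!\int_1^\infty\frac{z(0,\xi)z(\xi,\xi')z(\xi',0)}{\xi\xi'}\ud\xi\ud\xi'>0 ,
\]
since all three factors are negative near $p=p'=3$. For $U$ we conclude that $\lambda^{(1)}\le C\|U'\|_*$ and $\lambda^{(3)}\ge c\epsilon^3$. The fraction in \eqref{defect} is therefore at least $k^{2s_2+1-3\sigma_+-o(1)}$, which diverges.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:3} and \ref{thm:4}}\label{sec:sphere}

Here $V$ is a real even Schwartz function, and we use the original units. Write $\xi=p^2-\mu$ and $\langle p\rangle=(1+p^2)^{1/2}$. The symbol $\Oinf$ means $O(k^{-N})$ for every $N$. Let $\sV$ denote both the function $(2\pi)^{-3/2}\hat V$ and convolution with it.

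The integrals of $\langle\cdot\rangle^{-4}$ over all spheres in $\R^3$ are uniformly bounded. Hence, for $0<\tau\le C$,
\begin{equation}\label{basic}
\sup_p\int_{\R^3}\frac{\langle p-q\rangle^{-4}}{\max(|q^2-\mu|,\tau)}\ud q\le\frac Ck\log\frac{k^2}\tau .
\end{equation}
We eliminate the momenta outside a thin shell by setting
\[
\Lambda=\E^{-\sqrt k},\qquad\Omega=\{|\xi|\le\Lambda\},\qquad\sG=|\xi|^{-1}\mathbf 1_{\Omega^c},\qquad\sT=\sum_{j\ge0}\sV(-\sG\sV)^j .
\]
Use \eqref{basic} with $\tau=\Lambda$ and the inequality $\langle p+q\rangle\le2\langle p\rangle\langle q\rangle$. They show that, for every $N$ and large $k$, the series converges to a real symmetric kernel with
\begin{equation}\label{Tbound}
|\sT(p,q)-\sV(p-q)|\le C_Nk^{-1/2}\langle p-q\rangle^{-N},\qquad|\nabla_{p,q}\sT(p,q)|\le C .
\end{equation}
Let $\cA$ be the operator on $L^2(\Sph)$ with kernel $-k\sT(k\omega,k\omega')$. Then $\|\cA\|\le C/k$. Denote the top of its spectrum by $1/L$. When this is positive, put
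\[
\cK=L\cA\le1,\qquad\Delta_0=2\Lambda\E^{-L}.
\]
For a function $\psi$ on $\Sph$ let $n_\psi=\psi\log|\psi|$, and let $H(x)=x^2\log x^2-x^2+1$. Elementary calculus gives
\begin{equation}\label{Hbound}
H(x)\ge(x-1)^2,\qquad|n_\psi|^2\le C\log(2+|\psi|)\,H(|\psi|).
\end{equation}

\begin{lem}\label{lem:red}
Suppose that $0<L\le Ck$ for large $k$. Then $\pi\E^{-\gamma}T_c=\Delta_0(1+\Oinf)$. For every minimizer of $\cF$, the function $\psi(\omega)=\Delta(k\omega)/\Delta_0$ satisfies $\|\psi\|_2\le C$ and $\|\nabla^j\psi\|_\infty\le C_jk^{j+1}$ for $j\ge0$. Moreover,
\begin{align}
\Xi/\Delta_0&=\min|\psi|+\Oinf,\label{r1}\\
\psi&=\cK(\psi-n_\psi/L)+\Oinf\quad\text{uniformly on }\Sph,\label{r2}\\
\int_{\Sph}H(|\psi|)&\le C\int_{\Sph}H(|\psi_0|)+Ck\langle\psi_0,(1-\cK)\psi_0\rangle+\Oinf,\label{r3}
\end{align}
the last bound uniformly over all measurable $\psi_0$ with $|\psi_0|\le1$.
\end{lem}

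Two auxiliary facts are needed. The first locates the spectrum of $\cA$. The second says that an approximate eigenfunction of the Laplace--Beltrami operator $\nabla^2$, even a complex one, must nearly vanish somewhere.

\begin{lem}\label{lem:spec}
Let $V$ be radial. There are even functions $A_k\in C^2(\R)$ such that $k\cA$ acts on spherical harmonics of degree $\ell$ as multiplication by $A_k((\ell+\frac12)/k)$. As $k\to\infty$, $A_k\to w/2\pi$ uniformly on $\R$, together with the first two derivatives.
\end{lem}

\begin{lem}\label{lem:top}
For $\psi\in C^2(\Sph;\mathbb C)$ and $\kappa>0$ we have $\min|\psi|\le4\|\psi+\kappa^{-2}\nabla^2\psi\|_\infty$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By Lemma \ref{lem:spec}, $k/L\to\max w/2\pi$, so Lemma \ref{lem:red} applies. Write $\nu=\ell+\frac12$ and $\phi=LA_k/k$. The eigenvalues of $\cK$ are $\phi(\nu/k)$, and the largest is $1$. Let $\nu_0/k\ge0$ be a global maximum point of $\phi$. Since $\phi(\nu_0/k)\ge1$ and $\phi''$ is bounded,
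\begin{equation}\label{upper}
1-\phi(\nu/k)\le C(\nu-\nu_0)^2/k^2 .
\end{equation}

(a) If $\nu_0\le k^{1/4}$, take $\psi_0=1$ in \eqref{r3}. This gives $\int H(|\psi|)\le Ck^{-1/2}$.

Otherwise take $\psi_0=\zeta(\sqrt k\sin\theta)\E^{\I\nu_0\theta}$. Here $\theta$ is the polar angle, and $0\le\zeta\le1$ is smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Then $\int H(|\psi_0|)\le C/k$. On such functions $\nabla^2=\partial_\theta^2+\cot\theta\,\partial_\theta$, which gives
\[
\|(\nabla^2+\nu_0^2)\psi_0\|_2^2\le C(k+\nu_0^2\log k).
\]
The eigenvalues of $\frac14-\nabla^2$ are $\nu^2$, and $|\nu-\nu_0|\le|\nu^2-\nu_0^2|/\nu_0$. So \eqref{r3} and \eqref{upper} yield
\begin{equation}\label{Hsmall}
\int_{\Sph}H(|\psi|)\le C\big(\nu_0^{-2}+k^{-1}\log k\big).
\end{equation}
In both cases $\int(|\psi|-1)^2\le Ck^{-1/2}$, which proves (a).

(b) For large $k$, the even function $\phi$ is strictly concave on a fixed neighborhood of $0$. Outside this neighborhood it is at most $\phi(0)-c$. Hence the largest eigenvalue of $\cK$ belongs to $\ell=0$. Taking $\psi_0=1$ gives $\int(|\psi|-1)^2=\Oinf$. Since $|\nabla\psi|\le Ck^2$, it follows that $|\psi|=1+\Oinf$ uniformly. Now use \eqref{r1}.

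(c) Here $\nu_0/k\to b_0>0$. By \eqref{Hsmall} and \eqref{Hbound}, $\|n_\psi\|_2\le Ck^{-1/2}\log k$. Thus \eqref{r2} gives
\[
\|y\|_2\le Ck^{-3/2}\log k,\qquad y=(1-\cK)\psi .
\]
Some $\nu$ lies within distance $1$ of $\nu_0$, so $\phi(\nu_0/k)\le1+Ck^{-2}$. The maximum of $w$ is unique and non--degenerate, and hence
\begin{equation}\label{lower}
1-\phi(\nu/k)\ge c\min\big(1,(\nu-\nu_0)^2/k^2\big)\qquad\text{if }|\nu-\nu_0|>J:=k^{1/4}.
\end{equation}
Let $\kappa^2=\nu_0^2-\frac14$ and $u=\psi+\kappa^{-2}\nabla^2\psi$. Let $\Pi_\ell$ be the projection onto degree $\ell$. By the addition theorem,
\[
\|\Pi_\ell u\|_\infty\le C\sqrt\nu\,k^{-2}|\nu^2-\nu_0^2|\,\|\Pi_\ell\psi\|_2 .
\]
We sum this over four ranges, using Cauchy--Schwarz in the first three.
\begin{itemize}
\item The range $|\nu-\nu_0|\le J$ contributes at most $Ck^{-1/2}J^{3/2}\|\psi\|_2\le Ck^{-1/8}$.
\item The remaining $\nu\le2\nu_0$ contribute at most $Ck^{3/2}J^{-1/2}\|y\|_2\le Ck^{-1/8}\log k$, by \eqref{lower}.
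\item The range $2\nu_0<\nu\le k^{11/10}$ contributes at most $Ck^{13/10}\|y\|_2\le Ck^{-1/5}\log k$, again by \eqref{lower}.
\item The rest is $\Oinf$, because $\|\Pi_\ell\psi\|_2\le C_jk(k/\nu)^{2j}$ for every $j$.
\end{itemize}
So $\|u\|_\infty\le Ck^{-1/8}\log k$. Lemma \ref{lem:top} and \eqref{r1} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
The potential is even, since $V$ and $\hat V$ are real. Let
\[
w_0(\omega)=-\int_\R V(t\omega)\ud t=-2\pi\int_{\omega^\perp}\sV\ge0 .
\]
By \eqref{Tbound}, $k\cA h\to w_0h/2\pi$ uniformly, for every continuous $h$. Hence $\liminf k/L\ge\max w_0/2\pi>0$, and Lemma \ref{lem:red} applies, with $\psi>0$.

As $w_0$ is not constant, there are $q<1$ and a continuous $h\ge0$, $h\ne0$, supported where $w_0\le q\max w_0$. Then $\cK h\le qh+o(1)$ uniformly. Test \eqref{r2} against $h$, and use $\|\psi\|_2\le C$ and $\|n_\psi\|_2\le C\log k$. This gives $\langle h,\psi\rangle\le q\langle h,\psi\rangle+o(1)$. So $\min\psi\to0$, and \eqref{r1} proves the claim.
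\end{proof}

\subsection{Proof of Lemma \ref{lem:swave}}

\emph{Step 1: Operator bounds.} The $L^6$ norm of $\sin(p|x|)/(\sqrt p|x|)$ does not depend on $p$. Also,
\begin{equation}\label{sine}
\Big|\frac{\sin(pr)}{\sqrt p\,r}-\frac{\sin r}r\Big|\le C\min(|\xi|,r^{-1})\qquad\text{for }|\xi|\le\tfrac12 ,
\end{equation}
and the right side has $L^6(\R^3)$ norm $C|\xi|^{1/2}$. By H\"older's inequality,
\begin{equation}\label{holder}
\|\varphi_\xi\|^2\le C\|V\|_{L^{3/2}},\qquad\|\varphi_\xi-\varphi_0\|^2\le C\|V\|_{L^{3/2}}\min(1,|\xi|).
\end{equation}
For bounded $g$ with $|g|\le1/|\xi|$, the Fourier transform gives, on radial functions,
\begin{equation}\label{decomp}
|U|^{1/2}g(p^2-1)|U|^{1/2}=\int_{-1}^\infty g(\xi)P_\xi\ud\xi=2m(g)P_0+R(g),\qquad m(g)=\frac12\int_{-1}^1g .
\end{equation}
Since $1/\xi\le3/(p^2+1)$ for $\xi\ge1$, we obtain
\[
\eta\le\|\varphi_0\|^2+\int_{-1}^1\|P_\xi-P_0\|\frac{\mathrm d\xi}{|\xi|}+3\big\||V|^{1/2}(p^2+\mu)^{-1}|V|^{1/2}\big\| .
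\]
This is at most $C\|V\|_{L^{3/2}}$, by \eqref{holder} and Sobolev's inequality.

If $V$ is bounded and compactly supported, the last term and each $\|\varphi_\xi\|$ tend to zero as $\mu\to\infty$. By density the same is true for $V\in L^{3/2}$. Dominated convergence, with the bound \eqref{holder}, now gives $\eta\to0$.

Assume from now on that $\eta$ is small. Then $|\lambda(g)|\le4\eta$, and the resolvent identity gives
\begin{equation}\label{lip}
|\lambda(g_1)-\lambda(g_2)|\le C\int_{-1}^\infty|g_1-g_2|\min(1,|\xi|^{1/2})\ud\xi .
\end{equation}

\emph{Step 2: The shape of $\Delta$.} Let $g(\xi)=\chi_T(\xi,\Delta(p))$ and $m=m(g)$. The gap equation reads $(g^{-1}+U)\alpha=0$. Let $v$ be the multiple of $S|U|^{1/2}\alpha$ for which $\sqrt p\,\Delta(p)=\langle\varphi_\xi,v\rangle$. By \eqref{decomp},
\[
v=-2md\,(1+SR(g))^{-1}S\varphi_0 .
\]
Pairing with $\varphi_0$ gives $m\lambda(g)=1$, so $m\ge1/(4\eta)$. Pairing with $\varphi_\xi$ and using \eqref{holder} gives
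\begin{equation}\label{shape}
\Delta(p)\le\frac{Cmd}{\sqrt p}\quad\text{for all }p,\qquad|\Delta(p)-d|\le Cmd|\xi|^{1/2}\quad\text{for }|\xi|\le\tfrac12 .
\end{equation}
In particular, $d/2\le\Delta\le2d$ for $|\xi|\le\xi_0:=cm^{-2}$. In this region $g\le C/(|\xi|+\delta)$, and elsewhere $g\le1/|\xi|$. Hence $m\le C\log m+C\log(1+1/\delta)$. As $m$ is large, this forces
\[
\delta\le\E^{-cm}.
\]

At $T=T_c$, zero is the lowest eigenvalue of $K_{T_c}+U$. It has a radial eigenfunction: since $\hat U\le0$, we may replace a ground state $\hat\alpha$ by $|\hat\alpha|$ and average over rotations. Let $g_c=\chi_{T_c}(\cdot,0)$ and $m_c=m(g_c)$. The same argument gives $m_c\lambda(g_c)=1$. So $m_c\ge1/(4\eta)$, and $T_c$ is small. The classical BCS integral \cite{bcs} is
\begin{equation}\label{mc}
m_c=\log\frac{2\E^\gamma}{\pi T_c}+O(T_c),
\end{equation}
and thus $T_c\le\E^{-c/\eta}$.

\emph{Step 3: Comparison of $T$ and $T_c$.} By scaling,
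\begin{equation}\label{e1}
\int_\R\big[\chi_T(\xi,0)-\chi_{T_c}(\xi,0)\big]|\xi|^{1/2}\ud\xi=C\big(\sqrt{T_c}-\sqrt T\big),
\end{equation}
and the integrand is non--negative. The case $T=0$, together with \eqref{lip}, gives $|\lambda_\mu-1/m_c|\le C\sqrt{T_c}$. With \eqref{mc} this proves \eqref{s3}.

By \eqref{dchi} and \eqref{shape},
\begin{equation}\label{e2}
\int_{\xi>-1,\,|\xi|>\xi_0}\big(|g-\chi_T(\xi,0)|+|g-\chi_T(\xi,d)|\big)\ud\xi\le Cm^6d^2\le\frac{Cd^2}{\delta^{3/2}} .
\end{equation}
For $|\xi|\le\xi_0$ the same two estimates give
\[
|g-\chi_T(\xi,0)|\le\min\Big(\frac1{|\xi|},\frac{Cd^2}{(|\xi|+T)^3}\Big),\qquad|g-\chi_T(\xi,d)|\le\frac{Cmd^2|\xi|^{1/2}}{(|\xi|+\delta)^3}.
\]
Therefore
\begin{equation}\label{e3}
\int_{-\xi_0}^{\xi_0}|g-\chi_T(\xi,0)||\xi|^{1/2}\ud\xi\le\frac{Cd^2}{\delta^{3/2}},\qquad\int_{-\xi_0}^{\xi_0}|g-\chi_T(\xi,d)|\ud\xi\le\frac{Cmd^2}{\delta^{3/2}}.
\end{equation}
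Inserting \eqref{e1}--\eqref{e3} into \eqref{lip}, we obtain
\[
\Big|\frac1m-\frac1{m_c}\Big|\le C\vartheta\le C\E^{-c\min(m,m_c)} .
\]
It follows that $m\asymp m_c$. Consequently $\delta\le T_c^c$ and $|m-m_c|\le Cm_c^2\vartheta$.

The region $|\xi|>1$ contributes $O(\vartheta)$ to $\Gamma(d)$, by \eqref{dchi} and \eqref{e1}. The region $|\xi|\le1$ contributes $m_c-m+O(m\vartheta)$, by \eqref{e2} and \eqref{e3}. This proves \eqref{s2}.

Finally, $\Xi(T)\le d$, so only $|\xi|\le d$ matters in the infimum defining $\Xi(T)$. There \eqref{shape} gives \eqref{s1}. \qed

\subsection{Proof of Lemma \ref{lem:red}}

We use the notation of Section \ref{sec:sphere}. Note that $L\asymp k$, so $\E^{-Ck}\le\Delta_0\le\E^{-ck}$. With $\hat p=p/|p|$, \eqref{Tbound} gives
\begin{equation}\label{freeze}
\sT(p,q)=\sT(k\hat p,k\hat q)+O(\Lambda)\qquad\text{for }p,q\in\Omega .
\end{equation}

\emph{Step 1: The critical temperature.} Let $T\asymp\Delta_0$. Define $\sT'$ like $\sT$, with $K_T^{-1}\mathbf 1_{\Omega^c}$ in place of $\sG$. These two multipliers agree up to a factor $1+O(\E^{-\Lambda/T})$. So the kernels of $\sT'$ and $\sT$ differ by $O(\Lambda)$.

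By Schur's test and \eqref{basic}, $\|\sG^{1/2}\sV\sG^{1/2}\|\le Ck^{-1/2}$. Hence the form $K_T+\sV$ is positive on $L^2(\Omega^c)$. Minimizing over this component shows that $K_T+V\ge0$ if and only if
\[
-K_T^{-1/2}\sT'K_T^{-1/2}\le1\quad\text{on }L^2(\Omega).
\]
By \eqref{freeze}, the top of the spectrum of the left side is
\[
\frac1{kL}\int_{|r^2-\mu|\le\Lambda}\frac{r^2\ud r}{K_T(r)}+\Oinf=\frac1L\log\frac{2\E^\gamma\Lambda}{\pi T}+\Oinf .
\]
The main term equals $1$ when $\pi\E^{-\gamma}T=\Delta_0$. As $K_T$ increases with $T$, the formula for $T_c$ follows.

\emph{Step 2: A priori bounds.} Let $\alpha$ be a minimizer, $E=(\xi^2+|\Delta|^2)^{1/2}$ and $M=\|\Delta\|_\infty$. From $\Delta=-\sV(\Delta/E)$ we get $M\le C$. Since $|\Delta|/E\le M/\max(|\xi|,M)$, \eqref{basic} gives $M\le CMk^{-1}\log(k^2/M)$. Hence $M\le\E^{-ck}$.

Put $\bar M=\max(M,\Delta_0)$. Differentiating the gap equation and using \eqref{basic} with $\tau=\bar M$ gives $\|\nabla^j\Delta\|_\infty\le C_j\bar M$. On $\Omega^c$ we have $|\Delta/E-\sG\Delta|\le\sG M^3/\Lambda^2$, and therefore
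\begin{equation}\label{shelleq}
\Delta=-\sT(\mathbf 1_\Omega\Delta/E)+O(M^3/\Lambda^2).
\end{equation}
Let $M_F$ be the maximum of $|\Delta|$ on the Fermi sphere. By \eqref{shelleq}, \eqref{basic} and the gradient bound,
\[
\bar M\le C\max\big(\sup_\Omega|\Delta|,\Delta_0\big)\le C\max(M_F,\Delta_0)+C\Lambda\bar M .
\]
So $\bar M\le C\max(M_F,\Delta_0)$.

To bound $M_F$ we use the energy. The Euler--Lagrange equation gives
\[
\cF(\alpha)=-\frac14\int_{\R^3}\Psi(\xi,|\Delta|)\ud p,\qquad\Psi(\xi,d)=\frac{(\sqrt{\xi^2+d^2}-|\xi|)^2}{\sqrt{\xi^2+d^2}} .
\]
On the other hand, $K_{T_c}+V\ge0$ and $|\hat\alpha|\le1/2$ imply
\begin{equation}\label{Flow}
\cF(\alpha)\ge\langle\alpha,(|\xi|+V)\alpha\rangle\ge-\frac14\int(K_{T_c}-|\xi|)\ud p\ge-Ck\Delta_0^2 .
\end{equation}
Suppose $M_F\ge\Delta_0$. Then $|\Delta|\ge M_F/2$ on a ball of radius $c$ centered on the Fermi sphere. The part of this ball with $|\xi|\le M_F$ has volume at least $cM_F/k$, and $\Psi\ge cM_F$ there. So \eqref{Flow} gives $M_F\le Ck\Delta_0$. In all cases,
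\begin{equation}\label{apriori}
\|\nabla^j\Delta\|_\infty\le C_jk\Delta_0,\qquad|\Delta(p)-\Delta_0\psi(\hat p)|\le C\Delta_0|\xi|\quad\text{on }\Omega .
\end{equation}
This proves the derivative bounds on $\psi$. It also proves \eqref{r1}, because $E>\Lambda>M$ outside $\Omega$.

\emph{Step 3: The equation on the sphere.} For a function $h$ on $\Sph$ with $|h|\le Ck$, set $\tilde h=h-n_h/L$ and
\[
a_h(p)=\frac{\mathbf 1_\Omega(p)\,\Delta_0h(\hat p)}{\sqrt{\xi^2+\Delta_0^2|h(\hat p)|^2}} .
\]
Since $\int_0^\Lambda(\xi^2+d^2)^{-1/2}\ud\xi=\log(2\Lambda/d)+O(d^2/\Lambda^2)$, we have
\begin{equation}\label{radial}
\int_0^\infty a_h(r\omega)r^2\ud r=k\Delta_0\big(L\tilde h(\omega)+\Oinf\big).
\end{equation}
The map $z\mapsto z/\sqrt{\xi^2+|z|^2}$ has Lipschitz constant $1/|\xi|$. By \eqref{apriori}, $|\Delta/E-a_\psi|\le C\Delta_0$ on $\Omega$, a set of volume $O(k\Lambda)$. Now \eqref{shelleq}, \eqref{freeze} and \eqref{radial} give \eqref{r2}.

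\emph{Step 4: The energy of the minimizer.} We have $\int_\R\Psi(\xi,d)\ud\xi=d^2$, $\partial_d\Psi=d^3(\xi^2+d^2)^{-3/2}$ and $\Psi\le d^4/|\xi|^3$. With \eqref{apriori} these give
\[
\frac{8\cF(\alpha)}{k\Delta_0^2}=-\|\psi\|_2^2+\Oinf .
\]
In particular $\|\psi\|_2\le C$, by \eqref{Flow}. Define
\[
\cE(h)=\int_{\Sph}H(|h|)+2L\langle\tilde h,(1-\cK)\tilde h\rangle-\frac2L\|n_h\|_2^2 .
\]
By \eqref{r2}, $(1-\cK)\tilde\psi=-n_\psi/L+\Oinf$. Substituting this gives $\cE(\psi)=4\pi-\|\psi\|_2^2+\Oinf$, that is,
\begin{equation}\label{energy}
\frac{8\cF(\alpha)}{k\Delta_0^2}=\cE(\psi)-4\pi+\Oinf .
\end{equation}

\emph{Step 5: Trial states.} Given $|\psi_0|\le1$, let $a=a_{\psi_0}$ and $\hat\alpha_0=\frac12(a-\sG\sT a)$. By \eqref{basic} and \eqref{Tbound}, $|\sT a(p)|\le C_N\Delta_0\langle|p|-k\rangle^{-N}$. So $\alpha_0$ is an allowed state, and $|\hat\alpha_0|\le C\Delta_0/\Lambda$ on $\Omega^c$. The kinetic term of $\cF(\alpha_0)$ on $\Omega^c$ is therefore $\int_{\Omega^c}|\xi||\hat\alpha_0|^2+\Delta_0^2\Oinf$.

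Since $2\sV\hat\alpha_0=\sT a$, \eqref{freeze} and \eqref{radial} give
\[
\int_{\Omega^c}|\xi||\hat\alpha_0|^2+\langle\hat\alpha_0,\sV\hat\alpha_0\rangle=\frac14\langle a,\sT a\rangle=-\frac{k\Delta_0^2}4\Big(L\langle\tilde\psi_0,\cK\tilde\psi_0\rangle+\Oinf\Big).
\]
For the kinetic term on $\Omega$ we use
\[
\int_0^\Lambda\xi\Big(1-\frac\xi{\sqrt{\xi^2+d^2}}\Big)\ud\xi=\frac{d^2}2\Big(\log\frac{2\Lambda}d-\frac12\Big)+O(d^4/\Lambda^2).
\]
It shows that this term equals
\[
\frac{k\Delta_0^2}4\Big(\int_{\Sph}|\psi_0|^2\big(L-\log|\psi_0|-\tfrac12\big)+\Oinf\Big).
\]
Adding the contributions and expanding $L\|\tilde\psi_0\|_2^2$, we find that \eqref{energy} also holds for the pair $(\alpha_0,\psi_0)$. By minimality, $\cE(\psi)\le\cE(\psi_0)+\Oinf$.

Finally, $0\le1-\cK\le C$ and \eqref{Hbound} give
\[
\cE(\psi)\ge\Big(1-\frac{C\log k}k\Big)\int H(|\psi|),\qquad\cE(\psi_0)\le C\int H(|\psi_0|)+4L\langle\psi_0,(1-\cK)\psi_0\rangle .
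\]
This proves \eqref{r3}. \qed

\subsection{Proofs of Auxiliary Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:born}]
(i) For $0\le s\le2$ we have $\sin^2(pr)/(pr^2)\le p^{1-s}r^{-s}$ and $\min(|\xi|,r^{-1})^2\le|\xi|^{2-s}r^{-s}$. With \eqref{sine} this gives
\[
\|\varphi_\xi\|^2\le C(p^{1-s_1}+p^{1-s_2})\|U\|_*,\qquad\|\varphi_\xi-\varphi_0\|^2\le C|\xi|^{2-s_2}\|U\|_*\quad(|\xi|\le\tfrac12).
\]
So the integrals defining $R(g)$ converge in norm and are bounded by $C\|U\|_*$.

(ii) Both $\mathcal V_\mu$ and $\mathcal W_\mu$ commute with rotations. Let $u$ be a normalized spherical harmonic of degree $\ell$. By the Funk--Hecke formula, $-k\Phi_u(p\omega)=x_\ell(p)u(\omega)$ for a real function $x_\ell$. Since $\hat V\le0$ and Legendre polynomials are bounded by $1$, we have $|x_\ell(p)|\le x_0(p)$. Also $x_0(p)=-2p^{-1/2}\langle\varphi_\xi,S\varphi_0\rangle$, and in particular $x_0(1)=\lambda^{(1)}$.

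We can write $\Phi_u=\hat h(k\,\cdot)$ with $\|h\|_1\le C\|V\|_1$. Then $N_u(p)$ is a constant times
\[
\iint\overline{h(x)}h(y)\,\frac{\sin(kp|x-y|)}{kp|x-y|}\ud x\ud y .
\]
So $N_u$ is Lipschitz on $[\frac12,2]$, uniformly in $k$ and $\ell$, as in \cite{hs081}. We may therefore cut out the region $|\xi|\le\tau:=k^{-10}$ from the integral defining $\mathcal W_\mu$. This yields
\[
-k\langle u,(\mathcal V_\mu-\mathcal W_\mu)u\rangle=x_\ell(1)-m_\tau x_\ell(1)^2+\int_{|\xi|>\tau}\frac{p^2x_\ell(p)^2}{|\xi|}\ud p+O(k^2\tau),
\]
where
\[
m_\tau=\int_{|\xi|>\tau}\Big(\frac{p^2}{|\xi|}-1\Big)\ud p=\log\frac1\tau+c_0+O(\tau).
\]
By (i), $m_\tau\lambda^{(1)}\to0$. So $x-m_\tau x^2$ is increasing on $|x|\le\lambda^{(1)}$, and the main term above is largest for $\ell=0$. For $\ell=0$ the integral equals $\lambda^{(2)}+(\lambda^{(1)})^2\log(1/\tau)+O(k^2\tau)$. Taking the supremum over $\ell$ proves the claim.
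\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spec}]
Write $\sT(k\omega,k\omega')=t_k(\theta)$, where $\theta$ is the angle between $\omega$ and $\omega'$. By the Funk--Hecke formula, the eigenvalue of $k\cA$ in degree $\ell$ is $-2\pi k^2\int_0^\pi t_k(\theta)\mathrm P_\ell(\cos\theta)\sin\theta\ud\theta$. We insert the Dirichlet--Mehler formula \cite[Section 4.8]{szego} for the Legendre polynomial,
\[
\mathrm P_\ell(\cos\theta)=\frac{\sqrt2}\pi\int_0^\theta\frac{\cos((\ell+\frac12)t)}{\sqrt{\cos t-\cos\theta}}\ud t ,
\]
and substitute $\theta=s/k$, $t=su/k$. The eigenvalue becomes $A_k((\ell+\frac12)/k)$, where
\[
A_k(b)=\int_0^{\pi k}\!\!\int_0^1\rho_k(s,u)\cos(bsu)\ud u\ud s,\qquad\rho_k(s,u)=\frac{-2\sqrt2\,t_k(s/k)\,s\sin(s/k)}{\sqrt{\cos(su/k)-\cos(s/k)}} .
\]
We have $\cos(u\theta)-\cos\theta\ge c(1-u)\theta\sin\theta$. With \eqref{Tbound} this gives $|\rho_k|\le C\langle s\rangle^{-5}(1-u)^{-1/2}$. Moreover, $\rho_k\to-4s\sV(s)(1-u^2)^{-1/2}$ pointwise. By dominated convergence, $A_k$ converges uniformly, with two derivatives, to
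\[
-2\pi\int_0^\infty\sV(s)J_0(bs)\,s\ud s ,
\]
where $J_0$ is the Bessel function. By the Fourier slice theorem this is $w(b)/2\pi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:top}]
We may assume $\rho_0=\min|\psi|>0$. As $\Sph$ is simply connected, $\psi=\rho\E^{\I\sigma}$ with $\rho=|\psi|$ and a real function $\sigma\in C^2(\Sph)$. Write $\psi+\kappa^{-2}\nabla^2\psi=u\E^{\I\sigma}$ and $\epsilon=\|u\|_\infty$. Then
\[
\nabla^2\rho-\rho|\nabla\sigma|^2+\kappa^2\rho=\kappa^2\operatorname{Re}u,\qquad2\nabla\rho\cdot\nabla\sigma+\rho\nabla^2\sigma=\kappa^2\operatorname{Im}u .
\]
Let $X=\int\E^\sigma\rho$ and $Y=\int\E^\sigma\rho|\nabla\sigma|^2$. Add the two equations, multiply by $\E^\sigma$ and integrate by parts. The terms containing $\nabla\rho\cdot\nabla\sigma$ cancel, and we get
\[
\kappa^2X-2Y\le2\kappa^2\epsilon\int\E^\sigma\le2\kappa^2\epsilon X/\rho_0 .
\]
The second equation also reads $\nabla\cdot(\rho^2\nabla\sigma)=\kappa^2\rho\operatorname{Im}u$. Testing it against $\E^\sigma$ gives
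\[
\rho_0Y\le\int\E^\sigma\rho^2|\nabla\sigma|^2\le\kappa^2\epsilon X .
\]
The two inequalities together give $\rho_0\le4\epsilon$.
\end{proof}

\end{document}
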